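\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\Z{\mathbb Z}
\def\P{\mathbb P}\def\E{\mathbb E}
\def\FF{\mathcal F}\def\NN{\mathcal N}
\def\s{\sigma}\def\e{\varepsilon}\def\dd{\,\mathrm d}
\def\1{\mathbf 1}\def\<{\langle}\def\>{\rangle}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[The almost sure phase diagram of the complex BBM energy model]
{The almost sure phase diagram of the complex branching Brownian motion energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

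\begin{abstract}
For binary branching, the log-partition function of the complex branching
Brownian motion energy model is known to converge in probability. For every
offspring law with finite variance, we show that it converges almost surely if
and only if the inverse temperature is real or lies in the closure of Phase~I.
At all other temperatures, the partition function comes within distance
$e^{-g(t)}$ of a given point at arbitrarily large times $t$ if and only if
$\int^\infty \mathrm dt/g(t)=\infty$. We also find the phase diagram with no
moment assumption beyond the mean. It is that of the random energy model exactly
when all offspring moments of order less than two are finite. Heavier tails
change Phase~III and, if they are regular, restore almost sure convergence there.
\end{abstract}

\maketitle

\section{Introduction}

At complex temperatures, the random energy model (REM) has three phases, in which
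the partition function is governed by its mean, by its largest terms, and by its
fluctuations, respectively \cite{Derrida,KK}. The same picture holds for directed
polymers with complex weights on a regular tree \cite{DES}. For
\emph{branching Brownian motion} (BBM), the glassy phase was analysed in
\cite{MRV,HK15}. Hartung and Klimovsky \cite[Theorem~1.1]{HK} then obtained the
whole diagram: under binary branching, the log-partition function converges
\emph{in probability} to that of the REM. They conjectured that it also converges
in $L^1$. Later work describes fluctuations \cite{IKM,CP} and treats
variable-speed models \cite{FHK1,FHK2}.

We address two questions that this theorem leaves open.
\begin{enumerate}
\item \textbf{Does a single realisation follow the phase diagram?} At real
temperatures it does. For complex polymers on a regular tree, where time is
discrete, almost sure convergence was obtained under conditions on the weights by
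Medina-Espinosa and Moreno Flores \cite{MM}. For BBM, we show that the answer is
negative in two of the three phases, and we measure the failure by an exact
integral test.
\item \textbf{Does the phase diagram depend on the offspring law?} On the real
axis only the mean matters. Off the axis, a large family is born with a common
phase and so escapes cancellation. We show that this produces a one-parameter
family of phase diagrams.
\end{enumerate}

\subsection{Branching Brownian motion}
Let $\nu$ be an integer-valued random variable with $\nu\ge1$ and $\E\nu=2$. No
further moment is assumed unless stated. One particle starts at the origin of
$\R^2$. Each particle moves as a Brownian motion $(x,y)$ whose coordinates are
standard and have correlation $\rho\in[-1,1]$. After an exponential lifetime of
mean one, it is replaced by a number of children distributed as $\nu$, which
continue independently. We call this a branching even if $\nu=1$.

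Let $\NN(t)$ be the set of particles alive at time $t$, let $(x_u(t),y_u(t))$ be
their positions, and let $(\FF_t)$ be the natural filtration. All processes are
right-continuous. The \emph{age} $A_u(t)$ is the time since the birth of $u$. The
index $*$ refers to the line of descent that always follows the first child.

\subsection{The partition function}
For $\beta=\s+i\tau\in\C$, the weights, the partition function and the
log-partition function are
\[
w_u(t)=e^{\s x_u(t)+i\tau y_u(t)},\qquad
X(t)=\sum_{u\in\NN(t)}w_u(t),\qquad F_t=\frac1t\log|X(t)|.
\]
Put $a=1+\frac12(\s^2-\tau^2)$ and $\kappa=a+i\rho\s\tau$. Then
$M(t)=e^{-\kappa t}X(t)$ is a martingale of mean one.

\subsection{Notation}
We identify $\C$ with $\R^2$ and write $\<z,z'\>=\Re(\bar zz')$ and
$z\wedge z'=\Im(\bar zz')$. The open disc with centre $z$ and radius $r$ is
$D(z,r)$. Constants $c,C\in(0,\infty)$ may change from line to line and may depend
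on $\beta$, $\rho$, the law of $\nu$ and previously fixed parameters.

\subsection{Main results}
Define the \emph{moment index}
\[
\alpha=\sup\{p\in[1,2]\colon \E\nu^p<\infty\}
\]
and the domains
\begin{gather*}
B_2^\alpha=\{\alpha|\s|>\sqrt2,\ |\s|+|\tau|>\sqrt2\},\qquad
B_3^\alpha=\{\alpha|\s|<\sqrt2,\ (\alpha-1)\s^2+\tau^2>2-2/\alpha\},\\
B_1^\alpha=\C\setminus\overline{B_2^\alpha\cup B_3^\alpha}.
\end{gather*}
Set
\begin{equation}\label{eq:Phi}
\Phi_\alpha(\beta)=
\begin{cases}
1+\frac12(\s^2-\tau^2),&\beta\in\overline{B_1^\alpha},\\
\sqrt2|\s|,&\beta\in\overline{B_2^\alpha},\\
\frac1\alpha+\frac\alpha2\s^2,&\beta\in\overline{B_3^\alpha}.
\end{cases}
\end{equation}
For $\alpha=2$, these are the phases $B_1,B_2,B_3$ and the limit found in
\cite{HK}, and we drop the superscript. A deterministic increasing sequence of
times $(t_j)$ is called \emph{sparse} if $t_j/\log j\to\infty$. The integers are an
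example. All results below hold for every $\rho\in[-1,1]$.

\begin{theorem}[Almost sure phase diagram]\label{th:main}
Assume $\E\nu^2<\infty$.
\begin{itemize}
\item[(i)] If $\beta\in\overline{B_1}\cup\R$, then $F_t\to\Phi_2(\beta)$ a.s.\ as
$t\to\infty$.
\item[(ii)] For every other $\beta$, the set of limit points of $F_t$ is a.s.\ the
whole interval $[-\infty,\Phi_2(\beta)]$.
\item[(iii)] For every $\beta\in\C$, $F_t\to\Phi_2(\beta)$ in $L^p$ for all
$p<\infty$, and a.s.\ along each sparse sequence.
\end{itemize}
\end{theorem}
The proof is completed in Section~\ref{sec:final}. Part (iii) contains the $L^1$
conjecture of \cite{HK}. The next result gives the exact depth of the excursions
behind part (ii).

\begin{theorem}[Integral test]\label{th:test}
Assume $\E\nu^2<\infty$ and $\beta\notin\overline{B_1}\cup\R$. For every $z\in\C$
and every non-decreasing $g\colon[0,\infty)\to[1,\infty)$,
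\[
\P\big(|X(t)-z|\le e^{-g(t)}\text{ for arbitrarily large }t\big)=
\begin{cases}
1,&\text{if }\int_0^\infty \mathrm dt/g(t)=\infty,\\
0,&\text{if }\int_0^\infty \mathrm dt/g(t)<\infty.
\end{cases}
\]
\end{theorem}
This is proved in Section~\ref{sec:test}.

\begin{remark}
Thus the path of $X$ is dense in $\C$, although $|X(t)|$ is exponentially large at
typical times. The test has the form of Spitzer's test for planar Brownian motion
\cite{Spitzer}, written in logarithmic time. However, $X$ has jumps, and its local
covariance depends on the whole configuration. In $B_2$ this covariance is carried
by a few particles, and for $|\rho|=1$ it can be nearly singular.
\end{remark}

\subsection{General offspring laws}
Call $\nu$ \emph{regular} if either $\alpha=2$, or
$\log\P(\nu>k)/\log k\to-\alpha$ as $k\to\infty$.

\begin{theorem}[Phase diagram for every offspring law]\label{th:general}
For every $\beta\in\C$, $\limsup_{t\to\infty}F_t=\Phi_\alpha(\beta)$ a.s. Moreover,
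the following are equivalent:
\begin{itemize}
\item[(a)] $\nu$ is regular;
\item[(b)] for every $\beta$, $F_t$ converges in probability;
\item[(c)] for every $\beta$, $F_t\to\Phi_\alpha(\beta)$ in $L^p$ for all
$p<\infty$, and a.s.\ along each sparse sequence.
\end{itemize}
In particular, $F_t\to\Phi_2(\beta)$ in probability for all $\beta$ if and only if
$\E\nu^p<\infty$ for all $p<2$.
\end{theorem}
The proof is in Section~\ref{sec:general}.

\begin{remark}
Martingale convergence in $B_1^\alpha$ goes back to Biggins \cite{Big92}. Kolesko
and Meiners \cite{KM} treated the boundary of this domain and showed that a lack
of moments prevents convergence. Theorem~\ref{th:general} gives the growth rate
outside it. For $\alpha=1$, the domain $B_1^\alpha$ is empty and
\eqref{eq:Phi} does not depend on $\tau$.
\end{remark}

\begin{theorem}[Almost sure behaviour for heavy tails]\label{th:heavy}
\leavevmode
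\begin{itemize}
\item[(i)] For every offspring law and $\beta\in B_2^\alpha\setminus\R$, the set of
limit points of $F_t$ is a.s.\ $[-\infty,\sqrt2|\s|]$.
\item[(ii)] If $\nu$ is regular and $\alpha<2$, then $F_t\to\Phi_\alpha(\beta)$
a.s.\ for all other $\beta$, except possibly on the half-lines
$\{\alpha|\s|=\sqrt2,\ |\s|+|\tau|\ge\sqrt2\}$.
\end{itemize}
\end{theorem}
This is also proved in Section~\ref{sec:final}.

\begin{remark}
Finite variance is the standing assumption of \cite{HK}, and under it our results
cover every $\beta$. For regular laws of infinite variance, we do not decide almost
sure convergence on the half-lines above, nor in $\overline{B_3}$ when $\alpha=2$.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the common tools, notably an exact Gaussian
component in the law of $X(s)$. Section~\ref{sec:B1} treats Phase $B_1$, and
Section~\ref{sec:general} the lower bounds for general offspring laws. The
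integral test occupies Section~\ref{sec:test}. Its main estimate is
Proposition~\ref{pr:KR}, a weighted density bound that is uniform over all initial
configurations. Section~\ref{sec:boundary} deals with the boundary of $B_1$, and
Section~\ref{sec:final} assembles the phase diagram.

\section{Preliminary estimates}\label{sec:prelim}

Reflecting $x$ or $y$ only changes the sign of $\rho$, so we assume
$\s,\tau\ge0$. Along a line of descent, the logarithm of the weight is
\[
\xi=\s x+i\tau y=\lambda y+\mu y',\qquad
\lambda=\rho\s+i\tau,\quad \mu=\s\sqrt{1-\rho^2},
\]
where $y,y'$ are independent standard Brownian motions.

For a finite list $w=(w_i)$ of complex numbers, let $\P_w$ be the law of the system
started from particles with weights $w_i$. Under $\P_w$ we have
$X(t)=\sum_iw_iX_i(t)$, where the $X_i$ are independent copies of the original
process. The descendants of the $i$-th initial particle form \emph{family $i$}.
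After a stopping time $T$, the system has conditional law $\P_{w(T)}$, where
$w(t)=(w_u(t))_{u\in\NN(t)}$.

We often use the conditional Borel--Cantelli lemma: if
$\sum_n\P(E_n\mid\FF_n)<\infty$ a.s., then a.s.\ only finitely many $E_n$ occur.
This holds for arbitrary events $E_n$, as one sees by stopping the sum before it
exceeds a given level.

\subsection{Moment computations}
For $p>0$, let $R_p(t)=\|w(t)\|_p=(\sum_u|w_u(t)|^p)^{1/p}$ and $R=R_2$. Put
\begin{equation}\label{eq:q}
f(p)=\frac1p+\frac{p\s^2}2,\qquad
q_p=\min_{0<s\le p}f(s)=\sup_{0<v<\sqrt2}\Big\{\s v+\frac{1-v^2/2}p\Big\}.
\end{equation}
Thus $q_p=f(p)$ if $p\s\le\sqrt2$, and $q_p=\sqrt2\s<f(p)$ otherwise. The process
$e^{-pf(p)t}R_p(t)^p$ is a non-negative martingale. Direct computation gives the
following facts. We have $\beta\in B_1^\alpha$ if and only if $\s<\sqrt2$ and
$a>q_\alpha$. Outside $B_1^\alpha$, $\Phi_\alpha(\beta)=q_\alpha$. For $\tau=0$,
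$\Phi_\alpha(\beta)=q_1$.

By Biggins' theorem \cite{Big77b}, which needs no offspring moment beyond the
first, for each $0<v<\sqrt2$ and along the integers,
\begin{equation}\label{eq:level}
\frac1n\log\#\{u\in\NN(n)\colon x_u(n)\ge vn\}\to1-\frac{v^2}2\qquad\text{a.s.}
\end{equation}

\begin{lemma}\label{le:real}
For $p>0$, $t^{-1}\log R_p(t)\to q_p$ a.s., and
$\liminf t^{-1}\E\log R_p(t)\ge q_p$. Also, a.s., $\#\NN(t)=e^{t+o(t)}$ and
$\max_u|x_u(t)|\le2t$ for large $t$.
\end{lemma}
\begin{proof}
Non-negative martingales are a.s.\ bounded, and $R_p\le R_s$ for $s\le p$. This
gives the upper bound. Given $\FF_n$, the lines of first children issued from the
particles in \eqref{eq:level} independently have probability $c$ of changing their
$x$-coordinate by at most $1$ throughout $[n,n+1]$. By Chebyshev's inequality and
Borel--Cantelli, at least a fraction $c/2$ of them do so for all large $n$. With
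\eqref{eq:q}, this gives the lower bound. For the expectation, apply Fatou's lemma
to $t^{-1}(\log R_p(t)-\s x_*(t))\ge0$. The last two claims follow from the case
$\s=0$ and from the martingales $\sum_ue^{\pm\sqrt2x_u(t)-2t}$.
\end{proof}

Since $X=R_1$ for $\tau=0$, this proves $F_t\to\Phi_\alpha(\beta)$ a.s.\ for real
$\beta$.

Let $p\in[1,2]$ satisfy $\E\nu^p<\infty$. Then $\E(\#\NN(h))^p<\infty$ for all $h$
\cite[Section~III.6]{AN}. Decomposing at the first branching gives
$\E(\#\NN(h)-1)^p\le Ch$ for $h\le1$. Conditioning on the tree and using
Minkowski's inequality, we see that $\E|X(h)|^p$ is locally bounded in $h$ and that
\begin{equation}\label{eq:short}
\E|w_*(h)-1|^2\le Ch,\qquad \E|X(h)-w_*(h)|^p\le Ch\qquad(h\le1).
\end{equation}
The von Bahr--Esseen inequality \cite{vBE} states that
$\E|\sum_j D_j|^p\le C\sum_j\E|D_j|^p$ for martingale differences $D_j$. It yields
\begin{equation}\label{eq:vBE}
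\E_w|X(h)-e^{\kappa h}X(0)|^p\le C_h\|w\|_p^p,
\end{equation}
with $C_h$ locally bounded in $h$. If $p>1$, a second application and Doob's
inequality give
\begin{equation}\label{eq:Mp}
\E\sup_{t\le n}|M(t)|^p\le C\sum_{j=0}^{n-1}e^{p(f(p)-a)j}\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{le:upper}
For every $\beta$, $\limsup F_t\le\Phi_\alpha(\beta)$ a.s. If
$\beta\in B_1^\alpha$, then $M$ is bounded in $L^p$ for some $p>1$.
\end{lemma}
\begin{proof}
If $\s\ge\sqrt2$ or $\alpha=1$, then $\beta\notin B_1^\alpha$ and
$\Phi_\alpha(\beta)=q_1$, and we use $|X|\le R_1$. Otherwise
$q_\alpha=\inf_{1<p<\alpha}f(p)$ and $\Phi_\alpha(\beta)=\max(a,q_\alpha)$. For
$1<p<\alpha$, \eqref{eq:Mp} and Borel--Cantelli give
$\limsup F_t\le\max(a,f(p))$. In $B_1^\alpha$, choose $p$ with $f(p)<a$.
\end{proof}

\subsection{The last Brownian increment}
Given the tree and all other increments, the weight of $u\in\NN(t)$ has the law of
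$be^{\xi(A_u(t))}$, where $b$ is its weight at birth. This last increment affects
no other particle.

\begin{lemma}\label{le:one}
Let $\tau>0$. Uniformly in $b,z,\zeta\in\C$ and $r>0$,
\begin{align}
\E\big[|be^{\xi(A)}|;\,|be^{\xi(A)}-z|\le r\big]&\le C(1+A^{-1/2})\,r
&&(A>0),\label{eq:arc}\\
\big|\E e^{i\<\zeta,e^{\xi(A)}\>}\big|&\le C(A|\zeta|)^{-1/2}
&&(0<A\le3).\label{eq:vdC}
\end{align}
\end{lemma}
\begin{proof}
By conditioning on $y'$, we may assume $\mu=0$. Let $\gamma_A$ be the centred
Gaussian density of variance $A$.

Cut $\R$ into intervals of length $1/\tau$. On each of them, the tangent of the
curve $y\mapsto be^{\lambda y}$ turns by one radian. Hence the part of this arc
inside a disc of radius $r$ has length at most $4r$. The speed of the curve is
$|\lambda||be^{\lambda y}|$, and the suprema of $\gamma_A$ over the intervals have
sum at most $C(1+A^{-1/2})$. This proves \eqref{eq:arc}.

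Let $\Theta(y)=\<\zeta,e^{\lambda y}\>$. Since $\lambda$ and $\lambda^2$ are
linearly independent over $\R$, we have
$|\Theta'|+|\Theta''|\ge c|\zeta|e^{-\s|y|}$. The zeros of each of $\Theta''$ and
$\Theta'\pm\Theta''$ are $\pi/\tau$ apart. So a unit interval splits into boundedly
many pieces on which $\Theta'$ is monotone and one of $|\Theta'|,|\Theta''|$
dominates the other. Van der Corput's first and second derivative tests
\cite[Section~VIII.1]{Stein}, together with the trivial bound, give
$|\int_0^ye^{i\Theta}|\le C|\zeta|^{-1/2}e^{C|y|}$. Integrate by parts and use
$\int|\gamma_A'(y)|e^{C|y|}\dd y\le CA^{-1/2}$.
\end{proof}

Particles are born at mean rate $2e^s$ at time $s$, so
\begin{equation}\label{eq:age}
\E\sum_{u\in\NN(t)}A_u(t)^{-1/2}=e^{-t}t^{-1/2}+\int_0^t2e^{t-2A}A^{-1/2}\dd A.
\end{equation}
The first term comes from the initial particle. The second is $O(\sqrt t)$ for
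$t\le1$. The age $A_*(t)$ is distributed as the minimum of $t$ and a standard
exponential variable. Write $\phi_h(\zeta)=\E e^{i\<\zeta,X(h)\>}$. For $\tau>0$,
applying \eqref{eq:arc} to every particle and \eqref{eq:vdC} to the particle $*$
gives
\begin{align}
\E\big[R(1);\,|X(1)-z|\le r\big]&\le Cr,\label{eq:line}\\
|\phi_h(\zeta)|&\le C(h|\zeta|)^{-1/2}\qquad(0<h\le3).\label{eq:decay}
\end{align}

\begin{lemma}\label{le:UI}
For every $\beta$ and $0<p<\infty$, $\sup_{t\ge1}\E|F_t|^p<\infty$.
\end{lemma}
\begin{proof}
For $t\ge1$ we have $\E[|w_*(t)|;|X(t)|\le r]\le Cr$. This follows from
\eqref{eq:arc} if $\tau>0$, and from $w_*\le X$ if $\tau=0$. Therefore
\[
\P(|X(t)|\le r)\le C\sqrt r+\P(|w_*(t)|\le\sqrt r)\le Ce^{\s^2t/2}\sqrt r.
\]
Since $\E|X(t)|\le e^{f(1)t}$, we obtain $\P(|F_t|>s)\le Ce^{t(f(1)-s/2)}$ for all
$s>0$.
\end{proof}

\subsection{A Gaussian component}
In the rest of this section, $\tau>0$. For $s\ge0$ and $r>0$, concavity of the
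logarithm gives
\begin{equation}\label{eq:prod}
\prod_i(1+s|w_i|^2)\ge(1+sr^2)^{\sum_i\min(|w_i|^2/r^2,1)}.
\end{equation}
Let $m$ be an integer, to be fixed in the next lemma. We call $w$
\emph{$r$-spread} if, for every unit vector $\zeta$,
\[
\sum_i\min(|w_i|^2,r^2)\,\1\{|\<\zeta,\lambda w_i\>|\ge|\lambda w_i|/2\}\ge mr^2.
\]
This property is preserved when $w$ is rotated and when $r$ is decreased.

\begin{lemma}\label{le:heat}
There are $m\in\N$ and $h_0\in(0,1)$ such that, if $w$ is $r$-spread and
$0<h\le h_0$, then $X(h)$ has a density bounded by $C/(hr^2)$ under $\P_w$.
\end{lemma}
\begin{proof}
It suffices to find $c_0,h_0>0$ such that
\begin{equation}\label{eq:smalltime}
|\phi_h(\zeta)|\le(1+h|\zeta|^2)^{-c_0}\quad\text{whenever $h\le h_0$ and }
|\<\zeta,\lambda\>|\ge|\zeta||\lambda|/2.
\end{equation}
Indeed, take $m\ge2/c_0$. By \eqref{eq:prod}, the characteristic function
$\prod_i\phi_h(\bar w_i\zeta)$ then has modulus at most $(1+hr^2|\zeta|^2)^{-2}$,
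and Fourier inversion applies.

Put $k=\sqrt h|\zeta|$. Gaussian integration by parts in $y(h)$ shows that
\[
\big|\E\big[\<\zeta,\lambda e^{\xi(h)}\>e^{i\<\zeta,e^{\xi(h)}\>}\big]\big|
\le h^{-1/2}.
\]
Since $\E|e^{\xi(h)}-1|\le C\sqrt h$ and $\P(X(h)\ne w_*(h))\le h$, it follows that
$|\phi_h(\zeta)|\le C/k+C\sqrt h$. Use this if $1\le k\le1/h$, and
\eqref{eq:decay} if $k\ge1/h$. In both cases $|\phi_h(\zeta)|\le Ck^{-1/4}$. This
proves \eqref{eq:smalltime} for $k$ larger than a constant $K$.

For $k\le K$, let $Y$ be the difference of two independent copies of
$\<\zeta/|\zeta|,X(h)\>/\sqrt h$. Then
\[
1-|\phi_h(\zeta)|^2=\E[1-\cos kY]\ge
ck^2K^{-2}\,\P\big(\tfrac1{2K}\le|Y|\le\tfrac1K\big).
\]
As $h\downarrow0$, $(X(h)-1)/\sqrt h$ converges in law to $\xi(1)$. The directions
allowed in \eqref{eq:smalltime} form a compact set, and in each of them $\xi(1)$ has
variance at least $|\lambda|^2/4$. So the last probability is bounded below for
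small $h$.
\end{proof}

\begin{lemma}[Gaussian component]\label{le:gauss}
There are $\delta_0\in(0,\frac12]$ and $r_0>0$ such that, for all $s\in[1,3]$,
\[
\P\big(X(s)\in\mathrm dz,\ w(s)\text{ is $r_0$-spread}\big)
\ge\delta_0\,\pi^{-1}e^{-|z|^2}\dd z.
\]
\end{lemma}
\begin{proof}
Let $\omega$ be the law of $e^{\xi(1/4)}$. Its support contains the curve
$e^{\lambda\R}$, which meets every ray from the origin. The map
$(y_1,y_1',y_2,y_2')\mapsto e^{\lambda y_1+\mu y_1'}+e^{\lambda y_2+\mu y_2'}$ is a
submersion where $\tau(y_1-y_2)\notin\pi\Z$. Thus $\omega^{*2}$ dominates a positive
multiple of Lebesgue measure on some disc $D(z_0,2\e_0)$, and $\omega^{*2j}$ does so
on $D(jz_0,j\e_0)$. Choose $z_1\ne0$ in the support of $\omega$ with
$-z_0\in[0,\infty)z_1$, and an integer $l\ge0$ with $|jz_0+lz_1|\le|z_1|$. For a
large $j$ and $N_0=2j+l$, we get $\omega^{*N_0}\ge c\dd z$ on $D(0,2)$. By
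induction, with a smaller $c$, $\omega^{*iN_0}\ge c^i\dd z$ on $D(0,i)$ for all
$i\ge1$.

Take two small discs centred at non-zero points of the support with arguments $0$
and $\pi/2$. There is $r_0>0$ such that every list with $m$ entries in each disc is
$r_0$-spread. Consider $N$ independent variables with law $\omega$. Require $m$ of
them to lie in each disc, and fewer than $N_0$ further ones to lie in the first
disc, so that a multiple of $N_0$ remain. For large $N$, this shows that the law of
the sum, restricted to the event that the list is $r_0$-spread, dominates
$c^N\dd z$ on $D(0,cN)$.

Fix $d\ge2$ with $\P(\nu=d)>0$, and let $N=1+k(d-1)$ with $k\ge1$. Consider the
following event. The line $*$ branches exactly $k$ times before time $\frac12$,
always into $d$ children. No other branching occurs before time $s$. Along each of
the at most $2N$ edges of the tree cut at time $\frac12$, the increments of $y$ and
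$y'$ have modulus at most $1/(2N)$. This event has probability at least
$e^{-CN\log N}$. Given it and $\FF_{1/2}$, the $N$ vectors $(y_u(s),y_u'(s))$ are
independent Gaussians, with bounded means and with variances in
$[\frac12,\frac52]$. Hence the law of each $w_u(s)$ dominates $c\,\omega$.

Choosing $N$ comparable to $2+|z|$, we find that the measure in the lemma dominates
$e^{-C(2+|z|)\log(2+|z|)}\dd z$. This implies the claim.
\end{proof}

We use the lemma through the classical splitting construction. Fix $w\neq0$ and
$s\in[1,3]$. On an enlarged space, give family $i$ a mark $\chi_i\in\{0,1\}$ with
$\P(\chi_i=1)=\delta_0$, independently for different families. We can arrange that,
given $\chi_i=1$, the variable $X_i(s)$ is a standard complex Gaussian and family
$i$ is $r_0|w_i|$-spread at time $s$. Then
\begin{equation}\label{eq:split}
X(s)=SG+X',\qquad S^2=\sum_i\chi_i|w_i|^2,
\end{equation}
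where $G$ is a standard complex Gaussian independent of $(S,X')$. Summing the
defining inequality over the families with $\chi_i=1$ shows that $w(s)$ is
$r_0S$-spread. Next, $S^2\le\|w\|_2^2$ and $\E_w S^2=\delta_0\|w\|_2^2$, while
$\E_w|X'|\le\E_w|X(s)|$ by Jensen's inequality. Consequently,
\begin{equation}\label{eq:splitgood}
\P_w\Big(S^2\ge\frac{\delta_0}2\|w\|_2^2,\
|X'|\le\frac4{\delta_0}\E_w|X(s)|\Big)\ge\frac{\delta_0}4 .
\end{equation}

\begin{lemma}\label{le:fourier}
There is $c_1>0$ such that, for all $s\in[1,3]$,
\begin{align}
|\phi_s(\zeta)|&\le(1+|\zeta|^2)^{-c_1}&&\text{for all }\zeta,\label{eq:F1}\\
1-|\phi_s(\zeta)|&\ge c\,\P(\nu\ge k)&&\text{if $k\ge C$ and }|\zeta|\ge C/k.
\label{eq:F2}
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{le:gauss} gives $|\phi_s(\zeta)|\le1-\delta_0+\delta_0e^{-|\zeta|^2/4}$.
With \eqref{eq:decay}, this proves \eqref{eq:F1}.

With probability at least $c\,\P(\nu\ge k)$, the first branching occurs before time
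$\frac12$, at a weight of modulus at least $1$, and produces at least $k$ children.
The variables $X(h)=e^{\kappa h}M(h)$, $h\le3$, are uniformly integrable, and their
means are bounded away from zero. The weak law of large numbers therefore gives
$\P(|X(s-\frac12)|\ge ck)\ge c\,\P(\nu\ge k)$ for large $k$.

Given that no branching occurs before time $\frac12$, $X(s)$ has the law of
$e^{\xi(1/2)}Y$, where $Y$ is an independent copy of $X(s-\frac12)$. By
\eqref{eq:vdC}, its characteristic function given $Y$ has modulus at most $\frac12$
when $|Y||\zeta|\ge C$. This proves \eqref{eq:F2}.
\end{proof}

\section{Proof of results for phase $B_1$}\label{sec:B1}

\begin{proposition}\label{pr:B1}
Let $\tau>0$. If $(M(n))_{n\in\N}$ converges in $L^1$, then $F_t\to a$ a.s. In
particular, this holds for $\beta\in B_1^\alpha$.
\end{proposition}
\begin{proof}
The martingale $M(t)$ converges a.s.\ to a limit $M_\infty$ of mean one, so
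$\varrho=\P(M_\infty=0)<1$. By the branching property,
$e^{\kappa n}M_\infty=\sum_{u\in\NN(n)}w_u(n)M^{(u)}_\infty$, where, given $\FF_n$,
the $M^{(u)}_\infty$ are independent copies of $M_\infty$. Condition on these copies
and on the tree up to time $n$. If some $M_\infty^{(u)}\neq0$, the last increment of
$u$ makes the law of the sum non-atomic. Hence
$\varrho\le\E\varrho^{\#\NN(n)}\to0$. So $M_\infty\ne0$ a.s., and $F_t\to a$. The
last claim follows from Lemma~\ref{le:upper}.
\end{proof}

\section{Proof of results for general offspring laws}\label{sec:general}

\subsection{A small ball estimate}

\begin{proposition}\label{pr:ball}
Let $\tau>0$ and $\eta>0$. There is an infinite deterministic set $I\subset\N$,
cofinite if $\nu$ is regular, such that a.s., for all large $n\in I$, all
$t\in[n+1,n+3]$ and all $r>0$,
\[
\P(|X(t)|\le r\mid\FF_n)\le Cr^2e^{-2(q_\alpha-\eta)n}+e^{-n^2}.
\]
\end{proposition}
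\begin{proof}
Take $p=2$ if $\alpha=2$, and $p\in(\alpha,2)$ close to $\alpha$ otherwise. By
\eqref{eq:q}, we can choose $v\in(0,\sqrt2)$ and $0<\gamma<1-v^2/2$ with
$\s v+\gamma/p>q_\alpha-\eta$. Put $k_n=e^{\gamma n/p}$.

Let $I=\N$ if $\alpha=2$, and $I=\{n\colon\P(\nu\ge k_n)\ge k_n^{-p}\}$ otherwise.
The latter set is infinite, since otherwise all moments of $\nu$ of order less than
$p$ would be finite. It is cofinite if $\nu$ is regular. For large $n\in I$ and
$s\in[1,3]$, \eqref{eq:F1} (if $\alpha=2$) or \eqref{eq:F2} (if $\alpha<2$) gives
\[
|\phi_s(\zeta)|\le\exp(-ce^{-\gamma n})\qquad\text{for }|\zeta|\ge C/k_n .
\]
By \eqref{eq:level}, eventually at least $n^3e^{\gamma n}$ particles have
$|w_u(n)|\ge e^{\s vn}$. So the conditional characteristic function $\psi$ of $X(t)$
satisfies $|\psi(\zeta)|\le e^{-cn^3}$ for $|\zeta|\ge Ce^{-(q_\alpha-\eta)n}$. By
Esseen's inequality \cite{Esseen}, the mass of a disc of radius $r$ is at most
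$Cr^2\int_{|\zeta|\le1/r}|\psi(\zeta)|\dd\zeta$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:general}}
If $\tau=0$ or $\beta\in B_1^\alpha$, we have already proved that
$F_t\to\Phi_\alpha(\beta)$ a.s. Otherwise $\Phi_\alpha(\beta)=q_\alpha$. A sparse
sequence has $e^{o(n)}$ terms in $[n+1,n+2]$. Apply Proposition~\ref{pr:ball} with
$r=e^{(q_\alpha-2\eta)n}$, a union bound and Borel--Cantelli. Along the terms that
lie in $\bigcup_{n\in I}[n+1,n+2]$, we get
\begin{equation}\label{eq:along}
\liminf_j F_{t_j}\ge q_\alpha-2\eta\qquad\text{a.s.}
\end{equation}
For $t_j=j$ there are infinitely many such terms, so Lemma~\ref{le:upper} gives
$\limsup F_t=\Phi_\alpha(\beta)$. If $\nu$ is regular, \eqref{eq:along} and
Lemma~\ref{le:upper} give a.s.\ convergence along each sparse sequence. Every
sequence tending to infinity has a sparse subsequence, so $F_t$ converges in
probability, and then in every $L^p$ by Lemma~\ref{le:UI}. Thus (a) implies (c),
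which implies (b).

Suppose that $\nu$ is not regular. Then $\alpha<2$, and
$\limsup\log\P(\nu>k)/\log k=-\alpha$ by the definition of $\alpha$. Hence there are
$p'>p>\alpha$ and $k_j\to\infty$ with $\P(\nu>k_j)\le k_j^{-p'}$. Take $\beta=2i$
and $s_j=p\log k_j$. The probability that some particle has more than $k_j$ children
before time $s_j$ is at most $e^{s_j}k_j^{-p'}\to0$. Off this event, $X(s_j)$ equals
the partition function $\tilde X(s_j)$ obtained by keeping only the first child at
each such branching. The modified offspring number $\tilde\nu$ satisfies
$\E\tilde\nu\le2$ and $\E\tilde\nu^2\le k_j^{2-\alpha+o(1)}$. Sorting pairs of
particles by the time at which their lines split gives
\[
\E|\tilde X(t)|^2\le e^t+\E\tilde\nu^2\int_0^te^{s}e^{(2-\tau^2)(t-s)}\dd s
\le2e^t\,\E\tilde\nu^2 .
\]
So a limit in probability of $F_t$ would be at most
$\frac12+\frac{2-\alpha}{2p}<\frac1\alpha$. By \eqref{eq:along}, it would also be at
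least $q_\alpha=\frac1\alpha$. Hence (b) fails. The final assertion of the theorem
follows because $\Phi_\alpha(2i)=1/\alpha$. \qed

\subsection{Continuous time for heavy tails}

\begin{proposition}\label{pr:heavy}
Let $\nu$ be regular, $\alpha<2$, $\alpha\s<\sqrt2$ and $\tau>0$. Then
$\liminf F_t\ge q_\alpha$ a.s.
\end{proposition}
\begin{proof}
Here $q_\alpha>q_2$. Fix $0<\delta<q_\alpha-q_2$ and $\theta\in(\alpha,2)$. Put
$r_n=e^{(q_\alpha-\delta)n}$ and $h_n=e^{-\theta\delta n}$. Choose $p\in[1,\alpha]$
with $\E\nu^p<\infty$ and $q_p-\theta\delta/p<q_\alpha-\delta$. Let
\[
T=\inf\{t\ge n+1\colon|X(t)|\le r_n\},\qquad
E_n=\big\{T\le n+2,\ h_n^{1/2}R(T)+h_n^{1/p}R_p(T)\le r_n/n\big\}.
\]
By Lemma~\ref{le:real}, a.s.\ for large $n$ the first condition in $E_n$ implies the
second. So it suffices to show that only finitely many $E_n$ occur.

Split each family into its line of first children and the remainder. Centring both
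parts and using \eqref{eq:short} and the von Bahr--Esseen inequality, we get
\[
\E_w|X(h)-e^{\kappa h}X(0)|\le C\big(h^{1/2}\|w\|_2+h^{1/p}\|w\|_p\big)
\qquad(h\le1).
\]
Hence on $E_n$, for large $n$, $\P(|X(T+h)|\le3r_n\mid\FF_T)\ge\frac12$ for every
$h\le h_n$. By Proposition~\ref{pr:ball}, a.s.\ for large $n$,
\[
\tfrac12h_n\P(E_n\mid\FF_n)\le\int_{n+1}^{n+3}\P(|X(t)|\le3r_n\mid\FF_n)\dd t
\le Ce^{-2(\delta-\eta)n}.
\]
Since $\theta<2$, a small $\eta$ makes $\P(E_n\mid\FF_n)$ summable. Finally, let
$\delta\downarrow0$.
\end{proof}

\section{Proof of the integral test for phases $B_2$ and $B_3$}\label{sec:test}

In the first two subsections we assume
\begin{equation}\label{eq:H}
\tau>0,\quad\text{and either }\beta\in B_2^\alpha,\text{ or }
\E\nu^2<\infty\text{ and }\beta\notin\overline{B_1}.
\end{equation}
Then $\Phi_\alpha(\beta)=q_2$. If $\s>\sqrt2$, put $p=1$. If $\s\le\sqrt2$, put
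$p=2$ when $\E\nu^2<\infty$, and fix $p\in(\sqrt2/\s,\alpha)$ otherwise. In all
cases,
\[
\E\nu^p<\infty,\qquad a<q_p\ \text{ if }p>1,\qquad q_p<f(p)\ \text{ if }p<2.
\]

\subsection{Good times}
We first show that $X$ is often within reach of the origin. Step~2 of the proof
follows the localisation argument for directed polymers \cite{CH,CSY}.

\begin{lemma}\label{le:good}
Under \eqref{eq:H}, there are an integer $k\ge2$ and $K<\infty$ such that a.s.\ the
set
\[
\{j\in\N\colon|X(jk)|+R_p(jk)\le KR(jk)\}
\]
has positive lower density.
\end{lemma}
\begin{proof}
If $p>1$, use Lemma~\ref{le:real} to choose $k\ge2$ with $\E\log R_p(k)>ak$. If
$p=1$, let $k=2$. Put $Z=R_p(k)^p$. It has mean $e^{pkf(p)}$. Since
$Z\ge|w_*(k)|^p$, it has all negative moments, and $\E\log Z\ge0$.

Given $\FF_{jk}$, the ratio $Z_j=R_p(jk+k)^p/R_p(jk)^p$ is a convex combination of
independent copies of $Z$, with coefficients $|w_u(jk)|^p/R_p(jk)^p$. Write $\E_j$
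for the expectation given $\FF_{jk}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E_jZ_j=\E Z,\qquad \E_jZ_j^{-s}\le\E Z^{-s}\quad(s>0),\qquad \E_j\log Z_j\ge0.
\end{equation}
In particular, $\E_j(\log Z_j)^2\le C$.

\emph{Step 1: the upper density of $\{j\colon|X(jk)|>K_1R_p(jk)\}$ is at most
$CK_1^{-c}$.} This is trivial if $p=1$. Otherwise, by the choice of $k$, there is
$\theta\in(0,\frac14]$ with $\varrho^2:=\E(e^{ak}Z^{-1/p})^{2\theta}<1$. The
variables $U_j=(|X(jk)|/R_p(jk))^\theta$ satisfy
\[
U_{j+1}\le\big(e^{ak}Z_j^{-1/p}\big)^\theta U_j
+Z_j^{-\theta/p}\Big(\frac{|X(jk+k)-e^{\kappa k}X(jk)|}{R_p(jk)}\Big)^\theta .
\]
By \eqref{eq:jensen}, \eqref{eq:vBE} and the Cauchy--Schwarz inequality,
$(\E_jU_{j+1}^2)^{1/2}\le\varrho U_j+C$. Thus $(U_j)$ is bounded in $L^2$, and
$\E_jU_{j+1}\le\varrho U_j+C$. The strong law for $L^2$-bounded martingale
differences gives $\limsup N^{-1}\sum_{j<N}U_j\le C/(1-\varrho)$ a.s. This proves
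Step~1.

\emph{Step 2: there are constants $K_2$ and $d<1$ such that the upper density of
$\{j\colon R_p(jk)>K_2R(jk)\}$ is at most $d$.} This is trivial if $p=2$. Otherwise,
fix $q'\in(q_p,f(p))$. If $R_p(jk)>K_2R(jk)$, all coefficients of the convex
combination are at most $K_2^{-p}$. Such combinations tend to $\E Z$ in probability
as the largest coefficient tends to zero, and their logarithms are bounded in $L^2$.
So, for a large $K_2$,
\[
\E_j\log Z_j\ge pkq'\,\1\{R_p(jk)>K_2R(jk)\}.
\]
By the same strong law and Lemma~\ref{le:real}, the Ces\`aro means of the left side
tend to $pkq_p$. This proves Step~2 with $d=q_p/q'$.

It remains to choose $K_1$ with $CK_1^{-c}<1-d$, and $K=(K_1+1)K_2$.
\end{proof}

\subsection{Second moment computation and the divergent case}

\begin{lemma}\label{le:hit}
Assume \eqref{eq:H} and fix $K$. If $|\sum_iw_i|+\|w\|_p\le K\|w\|_2$,
$|z|\le\|w\|_2$ and $0<\e\le\|w\|_2/2$, then
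\[
\P_w\big(\exists s\in[1,2]\colon|X(s)-z|\le\e\big)\ge\frac c{\log(\|w\|_2/\e)}.
\]
\end{lemma}
\begin{proof}
By scaling, assume $\|w\|_2=1$. Put $r=r_0\sqrt{\delta_0/2}$ and
\[
O=\int_1^{1+h_0}\1\{|X(s)-z|\le\e,\ w(s)\text{ is $r$-spread}\}\dd s.
\]
By \eqref{eq:vBE}, $\E_w|X(s)|\le C$. On the event in \eqref{eq:splitgood}, $w(s)$
is $r$-spread, and the density of $SG+X'$ given $(S,X')$ is at least $c$ on
$D(0,2)$. Hence $\E_wO\ge c\e^2$. The Markov property and Lemma~\ref{le:heat} give
\[
\E_wO^2\le2\,\E_wO\int_0^{h_0}\min(1,C\e^2/h)\dd h\le C\e^2\log(1/\e)\,\E_wO .
\]
Now use $\P_w(O>0)\ge(\E_wO)^2/\E_wO^2$.
\end{proof}

\begin{proposition}\label{pr:div}
Assume \eqref{eq:H}. Let $g\ge1$ be non-decreasing with
$\int_0^\infty\mathrm dt/g(t)=\infty$, and let $z_n\in\C$ be deterministic with
$\limsup n^{-1}\log|z_n|<q_2$. Then a.s., for infinitely many $n$, there is
$t\in[n+1,n+2]$ with $|X(t)-z_n|\le e^{-g(n+2)}$.
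\end{proposition}
\begin{proof}
Call this event $E_n$, and note that $E_{jk}\in\FF_{(j+1)k}$. For large $j$ in the
set of Lemma~\ref{le:good}, Lemmas~\ref{le:real} and~\ref{le:hit} give
\[
\P(E_{jk}\mid\FF_{jk})\ge c\,b_j,\qquad b_j=\min\{1/g(jk+2),\,1/j\}.
\]
The sequence $(b_j)$ is non-increasing, and $\sum_jb_j=\infty$ by Cauchy's
condensation test. By summation by parts, its sum over any set of positive lower
density is also infinite. L\'evy's extension of the Borel--Cantelli lemma finishes
the proof.
\end{proof}

\subsection{A weighted density bound}
For the rest of this section, assume only that $\tau>0$ and $\E\nu^2<\infty$. Let
$\Gamma(w)$ be the $2\times2$ covariance matrix of $\sum_iw_i\xi_i(1)$, where the
$\xi_i$ are independent copies of $\xi$. Put $J(w)=\sqrt{\det\Gamma(w)}$ and
$J_t=J(w(t))$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
J(w)^2=\sum(v\wedge v')^2,
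\end{equation}
where the sum is over unordered pairs of entries $v,v'$ of the list
$(\lambda w_i,\mu w_i)_i$.

As in the Kac--Rice formula, weighting the law of $X$ by this Jacobian compensates
for degenerate configurations. We start with two families.

\begin{lemma}\label{le:two}
The measure $\E_{(w_1,w_2)}[J_1;X(1)\in\mathrm dz]$ has a density bounded by a
constant that does not depend on $w_1,w_2\in\C$.
\end{lemma}
\begin{proof}
Particles of weight zero can be ignored. If $\mu>0$, let $\ell=1$ and
$\jmath(b_1)=|b_1|^2$. If $\mu=0$, let $\ell=2$ and
$\jmath(b_1,b_2)=|b_1\wedge b_2|$. By \eqref{eq:CB}, $J_1$ is at most $C$ times the
sum of $\jmath$ over the weights of all $\ell$-tuples of distinct particles in
$\NN(1)$.

\emph{Step 1: one tuple.} For $i\le\ell$, let $V_i=b_ie^{\xi_i(A_i)}$ with
$b_i\neq0$ and $0<A_i\le1$, and put $V=\sum_iV_i$. In both cases, $V$ is a smooth
function of two independent real Gaussians with variances $A_1$ and $A_\ell$. Its
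absolute Jacobian is a fixed positive multiple of $\jmath(V_1,\dots,V_\ell)$.

We claim that each $z\ne0$ has a bounded number of regular preimages in any unit
square. For $\ell=1$ this is clear. For $\ell=2$, write
$V=b_1e^{\lambda y_1}(1+\omega(d))$, with $d=y_2-y_1$ and
$\omega(d)=(b_2/b_1)e^{\lambda d}$. A point is regular exactly when
$\omega(d)\notin\R$. On each of the intervals of length $\pi/\tau$ where this holds,
the principal logarithm satisfies
\[
\frac{\partial}{\partial d}\Im\big(\bar\lambda\operatorname{Log}(1+\omega(d))\big)
=\frac{|\lambda|^2\Im\omega(d)}{|1+\omega(d)|^2}\neq0 .
\]
On such an interval, the value of $\lambda y_1+\operatorname{Log}(1+\omega(d))$
therefore determines $d$, and then $y_1$. If $V=z$, this value lies in
$\log(z/b_1)+2\pi i\Z$, and its imaginary part is within $\pi$ of $\tau y_1$. So
only boundedly many values are possible in a unit square, which proves the claim.

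By the area formula, $\E[\jmath(V_1,\dots,V_\ell);V\in\mathrm dz]$ has density at
most
\begin{equation}\label{eq:area1}
C(A_1A_\ell)^{-1/2}.
\end{equation}
If $b_1=b_\ell=b$ and $A_1=A_\ell=A$, the density is also at most
\begin{equation}\label{eq:area2}
C+CA^{-1}\1\{|z-\ell b|\le C|b|A^{1/4}\}.
\end{equation}
Indeed, the preimages outside $D(0,A^{1/4})$ contribute at most
$CA^{-1}e^{-c/\sqrt A}\le C$, and a preimage inside forces the indicator to equal
one.

\emph{Step 2: tuples without a common parent.} Apply \eqref{eq:area1} to the last
increments of the particles in the tuple. If $\ell=1$, only the initial particles
are concerned, and their age is $1$. If $\ell=2$, we must bound
$\E\sum(A_u(1)A_v(1))^{-1/2}$, summed over pairs that are not siblings. Pairs from
different families give a finite contribution by \eqref{eq:age} and independence.
For a pair whose lines split at time $1-h$, at least one member is not the initial
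particle of its subtree. By \eqref{eq:age}, these pairs contribute at most
$C\,\E\nu^2\int_0^1h^{-1/2}h^{1/2}\dd h<\infty$.

\emph{Step 3: tuples with a common parent.} Suppose that a particle of age $A'$ and
weight $b$ branches at time $1-A$ into $\nu\ge\ell$ children, and that $\ell$ given
children are still alive at time $1$. Then
\[
X(1)=V+bH+Y.
\]
Here $V$ is as in \eqref{eq:area2}, $H$ is a sum of $\nu-\ell$ independent copies of
$X(A)$ started from weight $1$, and $Y$ comes from the particles not descended from
this parent. We claim that, conditionally on $A$, $A'$ and $\nu$,
\begin{equation}\label{eq:parent}
\P\big(|z-Y-b(H+\ell)|\le C|b|A^{1/4}\big)\le CA^{1/4}(A')^{-1/2}.
\end{equation}
We may assume that $A$ is small. If $|H+\ell|<\frac12$, then
$|H-(\nu-\ell)|\ge\nu/2$. By \eqref{eq:short} and Markov's inequality, this has
probability at most $C\sqrt A$. If $|H+\ell|\ge\frac12$, the event in
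\eqref{eq:parent} confines $\arg b$ to an arc of length $CA^{1/4}$ determined by $H$
and $Y$. The parent's own increment is independent of $H$, $Y$ and its weight at
birth. So $\arg b$ has conditional density at most $C(A')^{-1/2}$, and
\eqref{eq:parent} follows.

Each particle branches at rate one, and each branching produces at most $\nu^2$
tuples. By \eqref{eq:area2}, \eqref{eq:parent} and \eqref{eq:age}, their total
contribution to the density is at most
$C\,\E\nu^2\int_0^1A^{-3/4}(1-A)^{-1/2}\dd A<\infty$.
\end{proof}

\begin{proposition}\label{pr:KR}
There is $C$ such that, for all finite lists $w$, all $z\in\C$ and all $\e>0$,
\[
\E_w\big[J_1;\,|X(1)-z|\le\e\big]\le C\e^2 .
\]
\end{proposition}
\begin{proof}
Order the weights so that $|w_1|\ge|w_2|\ge\cdots$, and append infinitely many
zeros. Give the families the marks $\chi_i$ of \eqref{eq:split}, with $s=1$. Group
them in blocks of three, and put
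\[
I_l=\chi_{3l-2}\chi_{3l-1}\chi_{3l},\qquad k=3\min\{l\colon I_l=1\},\qquad
\Sigma^2=\sum_lI_l|w_{3l}|^2.
\]
The variable $k/3$ is geometric with parameter $\delta_0^3$. Let $Q_i$ be the
Euclidean norm of the weights of family $i$ at time $1$, and let
$Q^2=\sum_{j>k}Q_j^2$. Let $J^{ij}$ be the value of $J$ on the union of families $i$
and $j$ at time $1$. By \eqref{eq:CB},
\begin{equation}\label{eq:Jsplit}
J_1\le\sum_{i<j\le k}J^{ij}+CQ^2+CQ\sum_{i\le k}Q_i .
\end{equation}

Let $B=\{|X(1)-z|\le\e\}$, and write $\E^\chi$ for the expectation given all marks.
Under it the families are independent, and the law of each is at most
$\delta_0^{-1}$ times its unconditional law. Hence Lemma~\ref{le:two} gives
$\E^\chi[J^{ij};B]\le C\e^2$, and $\E^\chi Q_j^2\le C|w_j|^2$.

If $\Sigma=0$, then $Q=0$, and the ratios below are read as zero. Suppose
$\Sigma>0$, and fix $i\neq j$. Each block contains an index other than $i$ and $j$.
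So the sum of the remaining families is distributed as $\Sigma G$ plus an
independent variable, with $G$ a standard complex Gaussian. By \eqref{eq:line} and
scaling, the measure $\E^\chi[Q_i;w_iX_i(1)\in\cdot\,]$ gives mass at most $Cr$ to
every disc of radius $r$. Its convolution with the law of $\Sigma G$ thus has
density at most $C/\Sigma$. For any non-negative function $Y$ of family $j$, we
conclude that
\[
\E^\chi[Y;B]\le\e^2\Sigma^{-2}\E^\chi Y,\qquad
\E^\chi[Q_iY;B]\le C\e^2\Sigma^{-1}\E^\chi Y.
\]
Take $Y=1$ and $Y=Q_j^2$, and use $Q\le\Sigma+Q^2/\Sigma$ in \eqref{eq:Jsplit}. This
gives
\begin{equation}\label{eq:cond}
\E^\chi[J_1;B]\le C\e^2\Big(k^2+k\sum_{j>k}\frac{|w_j|^2}{\Sigma^2}\Big)
\le C\e^2\Big(k^2+k\sum_{l>k/3}\frac{|w_{3l}|^2}{\Sigma^2}\Big),
\end{equation}
where the second step uses the ordering and $|w_k|\le\Sigma$.

Given $k$, the $I_l$ with $l>k/3$ are independent with mean $\delta_0^3$. Changing
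one of them from $0$ to $1$ at most doubles $\Sigma^2$. Therefore
\[
\E_w\Big[\sum_{l>k/3}\frac{|w_{3l}|^2}{\Sigma^2}\Bigm|k\Big]
\le\frac2{\delta_0^3}\,\E_w\Big[\sum_{l>k/3}\frac{I_l|w_{3l}|^2}{\Sigma^2}\Bigm|k\Big]
\le\frac2{\delta_0^3}.
\]
Taking expectations in \eqref{eq:cond} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:test}}
The divergent case is Proposition~\ref{pr:div} with $z_n=z$. Suppose that
$\int_0^\infty\mathrm dt/g(t)<\infty$. By monotonicity, $g(n)/n\to\infty$.

We claim that there is a constant $K$ such that a.s., for all large $n$ and all
$t\in[n,n+1]$,
\begin{equation}\label{eq:tame}
\#\NN(t)\le e^{Kn},\qquad \max_u|w_u(t)|\le e^{Kn},\qquad J_t\ge e^{-Kn}.
\end{equation}
The first two bounds follow from Lemma~\ref{le:real}. Given $\FF_{n-1}$, the lines
of first children issued from $\NN(n-1)$ are independent. Each has probability at
least $c$ of keeping the argument of its weight in $[0,\frac12]$ modulo $2\pi$
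throughout $[n,n+1]$. The same is true for the arc $[1,\frac32]$. Eventually
$\#\NN(n-1)\ge e^{n/2}$, so by Borel--Cantelli both kinds of line exist for all
large $n$. The third bound now follows from
$J_t\ge|\lambda|^2|w_u(t)\wedge w_v(t)|$ and $\max_u|x_u(t)|\le2t$.

Put $\e=e^{-g(n)}$, so that $e^{Kn}=\e^{-o(1)}$. Let
$T=\inf\{t\ge n\colon|X(t)-z|\le\e\}$. Let $E_n$ be the event that $T\le n+1$ and
\eqref{eq:tame} holds at $t=T$. It suffices to prove $\P(E_n)\le C/g(n)$ for large
$n$.

Condition on $\FF_T$, work on $E_n$, and fix $h\in[\e^{3/2},\e^{5/4}]$. With
probability at least $\frac12$, no particle branches in $(T,T+h]$. Given this, the
increments $\Delta_u$ of $\xi$ over that interval are independent copies of
$\xi(h)$. The Gaussian vector $Y=\sum_uw_u(T)\Delta_u$ has covariance
$h\Gamma(w(T))$. By \eqref{eq:tame}, the eigenvalues of this matrix are at least
$\e^{3/2+o(1)}\ge\e^2$. Hence
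\[
\P(|Y|\le\e)\ge\frac{c\e^2}{hJ_T}\ge\e .
\]
The event $\max_u|\Delta_u|>\e^{3/5}$ has probability at most
$Ce^{Kn}\exp(-c\e^{-1/20})=o(\e)$. Off this event, \eqref{eq:tame} and \eqref{eq:CB}
give
\[
|X(T+h)-X(T)-Y|\le\e^{6/5-o(1)}\le\e,\qquad
|J_{T+h}^2-J_T^2|\le\e^{3/5-o(1)}\le\tfrac12J_T^2 .
\]
Therefore $\E[J_{T+h};|X(T+h)-z|\le3\e\mid\FF_T]\ge c\e^2/h$ on $E_n$. Integrate
over $h$, and apply Proposition~\ref{pr:KR} conditionally on $\FF_{t-1}$:
\[
c\,\e^2\log(1/\e)\,\P(E_n)\le\int_n^{n+2}\E\big[J_t;|X(t)-z|\le3\e\big]\dd t
\le C\e^2 .
\]
Thus $\P(E_n)\le C/g(n)$, as required. \qed

\section{The boundaries}\label{sec:boundary}

For finite variance, the boundary between $B_2$ and $B_3$, without the triple
points, is covered by Section~\ref{sec:test}. It remains to treat the boundary of
$B_1$.

\subsection{The boundary between phases $B_1$ and $B_2$}

\begin{proposition}\label{pr:B12}
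If $\sqrt2/\alpha<\s<\sqrt2$ and $\s+\tau=\sqrt2$, then $F_t\to a$ a.s.
\end{proposition}
\begin{proof}
Let $\psi(s)=\E\sum_{u\in\NN(1)}|e^{-\kappa}w_u(1)|^s=e^{s(f(s)-a)}$. Kolesko and
Meiners \cite[Theorem~2.1]{KM}, applied to the planar branching random walk
$(x_u(n),y_u(n))$, show that $M(n)$ converges in $L^1$ if, for some $p\in(1,2)$,
\[
\psi(p)=1,\qquad\psi'(p)\le0,\qquad \E\big[|M(1)|^p\log_+^3|M(1)|\big]<\infty .
\]
These conditions hold for $p=\sqrt2/\s$, because $f(p)=a$, $f'(p)=0$ and $p<\alpha$.
Now apply Proposition~\ref{pr:B1}.
\end{proof}

\subsection{The boundary between phases $B_1$ and $B_3$, and the triple point}
In this subsection, $\E\nu^2<\infty$, $|\beta|=1$ and $\s\le1/\sqrt2$. Then $\tau>0$
and $a=f(2)=q_2\in[\frac12,1]$. Here we cannot use a martingale limit, so we
estimate hitting probabilities directly. The first lemma adapts the Fourier argument
of Chung and Fuchs \cite{CF}.

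\begin{lemma}\label{le:green}
If $|\sum_iw_i|\le\e$ and $\e/\|w\|_2>0$ is small enough, then
\[
\int_0^1\P_w(|X(h)|\le6\e)\dd h\ge c\,\frac{\e^2}{\|w\|_2^2}\log\frac{\|w\|_2}\e .
\]
\end{lemma}
\begin{proof}
Consider first a single family started from weight $1$. Let $N(h)$ count the
children, other than first children, born on the line $*$ up to time $h$. This is a
compound Poisson process independent of the motion $\xi_*$ of that line. It
satisfies $\E N(h)=h$ and $\E N(h)^2\le Ch$ for $h\le1$. The difference
$X(h)-w_*(h)$ is a sum of $N(h)$ terms. By \eqref{eq:short}, given the process $N$,
each term is within $C\sqrt h$ of $1$ in $L^2$. Also,
$\E|w_*(h)-1-\xi_*(h)|^2\le Ch^2$. Hence the centred L\'evy process
$\Lambda^0(h)=\xi_*(h)+N(h)-h$ satisfies
$\E|X(h)-e^{\kappa h}-\Lambda^0(h)|^2\le Ch^2$.

Now normalise $\|w\|_2=1$ and put $\Lambda=\sum_iw_i\Lambda^0_i$. The errors of
different families are independent and centred, so
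\begin{equation}\label{eq:levy}
\P_w\big(|X(h)-e^{\kappa h}X(0)-\Lambda(h)|>\e\big)\le Ch^2/\e^2\qquad(h\le1).
\end{equation}
Write $\E_we^{i\<\zeta,\Lambda(h)\>}=e^{-h\Psi(\zeta)}$. As $\Lambda$ is centred with
bounded variance, $|\Psi(\zeta)|\le C|\zeta|^2$. Its Brownian part gives
$\Re\Psi(\zeta)\ge\frac12\sum_i\<\zeta,\lambda w_i\>^2$. The average of this lower
bound over a circle centred at the origin is $|\lambda|^2|\zeta|^2/4$.

Let $\varphi(z)=(1-|\Re z|)_+(1-|\Im z|)_+$. Its Fourier transform is integrable,
non-negative, and bounded below on the unit disc. With $b=\e^{-3/2}$,
\[
\int_0^\infty e^{-bh}\,\E_w\varphi(\Lambda(h)/\e)\dd h
=\frac{\e^2}{4\pi^2}\int_\C\hat\varphi(\e\zeta)\,
\frac{b+\Re\Psi(\zeta)}{|b+\Psi(\zeta)|^2}\dd\zeta\ge c\,\e^2\log(1/\e).
\]
For the inequality, keep only $\e^{-3/4}\le|\zeta|\le\e^{-1}$, where
$|b+\Psi(\zeta)|\le C|\zeta|^2$. By \eqref{eq:levy}, the left side is at most
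\[
\int_0^1\P_w(|X(h)|\le6\e)\dd h+C\e^{-2}b^{-3}+e^{-b}.
\]
The last two terms are $O(\e^{5/2})$.
\end{proof}

\begin{proposition}\label{pr:B13}
Under the assumptions of this subsection, $F_t\to a$ a.s.
\end{proposition}
\begin{proof}
By Lemma~\ref{le:upper}, only the lower bound is needed. Consider the non-negative
martingale
\[
W(t)=e^{-2at}R(t)^2=\sum_{u\in\NN(t)}e^{2\s x_u(t)-(1+2\s^2)t}.
\]
If $\s<1/\sqrt2$, it has an a.s.\ positive limit \cite{Big77a}. If $\s=1/\sqrt2$, it
is the critical additive martingale, and $W(n)=n^{-1/2+o(1)}$ a.s.\ by Hu and Shi
\cite[Theorem~1.3]{HS}. Their theorem requires an offspring moment of order greater
than one and exponential moments of the displacements, both of which hold here. So
in both cases
\begin{equation}\label{eq:W}
W(n)=n^{-\theta+o(1)}\quad\text{a.s., with }\theta\in\{0,\tfrac12\}.
\end{equation}

Fix $\delta>0$ and put $\eta=\frac1{30}$, $r_n^2=e^{2an}n^{-\theta-\eta}$ and
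$m_1=\lceil2/c_1\rceil$. A.s., the following hold for all large $n$.
\begin{itemize}
\item[(G1)] $\NN(n)$ can be divided into two sets, each satisfying
$\sum_u\min(|w_u(n)|^2,r_n^2)\ge m_1r_n^2$.
\item[(G2)] $e^{(2a-\delta)n}\le R(t)^2\le n^{2\eta}r_n^2$ for $t\in[n+1,n+2]$.
\end{itemize}
For (G1), apply \eqref{eq:W} to $2m_1$ disjoint subtrees. Eventually each has
$\sum|w_u(n)|^2\ge r_n^2$, and so contributes at least $r_n^2$ to the truncated sum.
The lower bound in (G2) follows from Lemma~\ref{le:real}. For the upper bound,
combine \eqref{eq:W} with the maximal inequality
$\P(\sup_{t\ge N}W(t)>N^{\eta/2}W(N))\le N^{-\eta/2}$, which is summable along
$N=2^j$.

Let $\e=e^{(a-\delta)n}$ and $T=\inf\{t\ge n+1\colon|X(t)|\le\e\}$. Let $E_n$ be the
event that (G1) holds, $T\le n+2$, and the bounds in (G2) hold at $t=T$. It suffices
to show $\sum_n\P(E_n)<\infty$. For large $n$, Lemma~\ref{le:green} applied at time
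$T$ gives
\begin{equation}\label{eq:b1}
c\,n^{1-2\eta}\,\frac{\e^2}{r_n^2}\,\P(E_n\mid\FF_n)
\le\int_{n+1}^{n+3}\P(|X(t)|\le6\e\mid\FF_n)\dd t .
\end{equation}

On (G1), for $t\in[n+1,n+3]$, $X(t)$ is conditionally a sum of two independent
variables. By \eqref{eq:F1} and \eqref{eq:prod}, each has density at most $C/r_n^2$.
By \eqref{eq:vBE}, each has variance at most $CR(n)^2$. Also $6\e\le r_n\le R(n)$. If
$|X(n)|\ge2R(n)$, the event $|X(t)|\le6\e$ forces one of the two variables to be at
distance at least $|X(n)|/4$ from its mean. Given that variable, the other must fall
in a disc of radius $6\e$. Using only the density bound when $|X(n)|<2R(n)$, we
obtain in all cases
\begin{equation}\label{eq:b2}
\P(|X(t)|\le6\e\mid\FF_n)\le C\,\frac{\e^2}{r_n^2}\cdot\frac{R(n)}{R(n)+|X(n)|}.
\end{equation}

We bound the last factor by the drift $D_n=\E[|M(n+1)|\mid\FF_n]-|M(n)|\ge0$. Write
$X(n+1)=SG+X'$ as in \eqref{eq:split}. Then $\E[|X'|\mid\FF_n]\ge e^a|X(n)|$ by
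Jensen's inequality. The inequality $|v|-\Re v\ge(\Im v)^2/(2|v|)$ and rotation
invariance give $\E|sG+z|-|z|\ge cs^2/(s+|z|)$ for $s>0$ and $z\in\C$. With
\eqref{eq:splitgood} and \eqref{eq:vBE}, we get, on (G1),
\begin{equation}\label{eq:b3}
D_n\ge c\,e^{-an}\frac{R(n)^2}{R(n)+|X(n)|}
\ge c\,n^{-(\theta+\eta)/2}\frac{R(n)}{R(n)+|X(n)|}.
\end{equation}

Combining \eqref{eq:b1}--\eqref{eq:b3} yields
\[
\P(E_n)\le Cn^{-1+2\eta+(\theta+\eta)/2}\,\E D_n\le Cn^{-2/3}\,\E D_n.
\]
By \eqref{eq:Mp} with $p=2$, $\sum_{n<N}\E D_n\le\E|M(N)|\le C\sqrt N$. Summing over
dyadic blocks gives $\sum_n\P(E_n)<\infty$. Thus $\liminf F_t\ge a-\delta$ a.s., for
every $\delta>0$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:heavy}}\label{sec:final}

Suppose first that \eqref{eq:H} holds. For rational $s<q_2$, apply
Proposition~\ref{pr:div} with $z_n=e^{sn}$ and $g(t)=(|s|+1)(t+1)$. It shows that
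$s$ is a.s.\ a limit point of $F_t$. The set of limit points is closed in
$[-\infty,\infty]$, and by Lemma~\ref{le:upper} it is contained in $[-\infty,q_2]$.
So it equals this interval. This proves Theorem~\ref{th:main}(ii) and
Theorem~\ref{th:heavy}(i).

Theorem~\ref{th:main}(i) follows from Lemma~\ref{le:real} on the real axis, from
Proposition~\ref{pr:B1} in $B_1$, and from Propositions~\ref{pr:B12}
and~\ref{pr:B13} on the boundary of $B_1$. Theorem~\ref{th:main}(iii) is contained
in Theorem~\ref{th:general}.

For Theorem~\ref{th:heavy}(ii), the real axis, the domain $B_1^\alpha$ and the
segment in Proposition~\ref{pr:B12} are treated in the same way. Every remaining
$\beta$ has $\tau>0$, $\alpha\s<\sqrt2$ and $\Phi_\alpha(\beta)=q_\alpha$. There,
Proposition~\ref{pr:heavy} and Lemma~\ref{le:upper} give the claim. \qed

\begin{thebibliography}{99}

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.

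\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}
36:299--303, 1965.

\bibitem{Big77a} J.~D.~Biggins. Martingale convergence in the branching random walk.
\emph{J. Appl. Probab.} 14:25--37, 1977.

\bibitem{Big77b} J.~D.~Biggins. Chernoff's theorem in the branching random walk.
\emph{J. Appl. Probab.} 14:630--636, 1977.

\bibitem{Big92} J.~D.~Biggins. Uniform convergence of martingales in the branching
random walk. \emph{Ann. Probab.} 20:137--151, 1992.

\bibitem{CH} P.~Carmona and Y.~Hu. On the partition function of a directed polymer in
a Gaussian random environment. \emph{Probab. Theory Related Fields} 124:431--457,
2002.

\bibitem{CP} X.~Chen and M.~Pain. Fluctuations of additive martingale limits of
branching Brownian motion. arXiv:2609.10530.

\bibitem{CF} K.~L.~Chung and W.~H.~J.~Fuchs. On the distribution of values of sums of
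random variables. \emph{Mem. Amer. Math. Soc.} 6, 1951.

\bibitem{CSY} F.~Comets, T.~Shiga and N.~Yoshida. Directed polymers in a random
environment: path localization and strong disorder. \emph{Bernoulli} 9:705--723, 2003.

\bibitem{Derrida} B.~Derrida. The zeroes of the partition function of the random
energy model. \emph{Physica A} 177:31--37, 1991.

\bibitem{DES} B.~Derrida, M.~R.~Evans and E.~R.~Speer. Mean field theory of directed
polymers with random complex weights. \emph{Comm. Math. Phys.} 156:221--244, 1993.

\bibitem{Esseen} C.-G.~Esseen. On the Kolmogorov--Rogozin inequality for the
concentration function. \emph{Z. Wahrsch. Verw. Gebiete} 5:210--216, 1966.

\bibitem{FHK1} M.~Fels, L.~Hartung and A.~Klimovsky. The phase diagram of the complex
continuous random energy model: the weak correlation regime. arXiv:2304.03574.

\bibitem{FHK2} M.~Fels, L.~Hartung and A.~Klimovsky. The non-glassy phases of the
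complex CREM: beyond weak correlations. arXiv:2612.46367.

\bibitem{HK15} L.~Hartung and A.~Klimovsky. The glassy phase of the complex branching
Brownian motion energy model. \emph{Electron. Commun. Probab.} 20, 2015.

\bibitem{HK} L.~Hartung and A.~Klimovsky. The phase diagram of the complex branching
Brownian motion energy model. \emph{Electron. J. Probab.} 23, 2018. Statements are
quoted from arXiv:1704.05402.

\bibitem{HS} Y.~Hu and Z.~Shi. Minimal position and critical martingale convergence in
branching random walks, and directed polymers on disordered trees.
\emph{Ann. Probab.} 37:742--789, 2009.

\bibitem{IKM} A.~Iksanov, K.~Kolesko and M.~Meiners. Fluctuations of Biggins'
martingales at complex parameters. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
56, 2020.

\bibitem{KK} Z.~Kabluchko and A.~Klimovsky. Complex random energy model: zeros and
fluctuations. \emph{Probab. Theory Related Fields} 158:159--196, 2014.

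\bibitem{KM} K.~Kolesko and M.~Meiners. Convergence of complex martingales in the
branching random walk: the boundary. \emph{Electron. Commun. Probab.} 22, 2017.

\bibitem{MRV} T.~Madaule, R.~Rhodes and V.~Vargas. The glassy phase of complex
branching Brownian motion. \emph{Comm. Math. Phys.} 334:1157--1187, 2015.

\bibitem{MM} L.~Medina-Espinosa and G.~R.~Moreno Flores. Directed polymers in
complex-valued random environments on the tree. arXiv:2310.02209.

\bibitem{Spitzer} F.~Spitzer. Some theorems concerning 2-dimensional Brownian motion.
\emph{Trans. Amer. Math. Soc.} 87:187--197, 1958.

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic Analysis}. Princeton University Press,
1993.

\end{thebibliography}

\end{document}
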